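\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Coder}{\operatorname{Coder}}
\newcommand{\Kur}{\operatorname{Kur}}
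\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}

\title[Kuranishi spaces and homotopy types]{Classical Kuranishi spaces determine the homotopy type of an $L_\infty$ algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a differential graded Lie algebra with finite dimensional cohomology over a field of characteristic zero. For every truncated free graded commutative algebra $B$, the semidirect product $\Der(B)\ltimes(L\otimes B)$ has a Kuranishi space, which is an ordinary formal scheme. We prove that $L$ is formal if and only if all these schemes are quadratic. This is a converse to the theorem of Goldman and Millson, with no restriction on the degrees or on the origin of $L$. More generally, over an algebraically closed field these schemes, together with the linear symmetries of their tangent spaces, determine $L$ up to weak equivalence. The proof uses classical invariant theory and the acyclicity of a Lie algebra of natural coderivations.
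\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a differential graded Lie algebra (dgla) over a field $\K$ of characteristic zero, with $\dim H(L)<\infty$. Its Kuranishi space $\Kur(L)$ is the zero scheme of a formal map $H^1(L)\to H^2(L)$, and is the base of the semiuniversal deformation of the problem governed by $L$. Weakly equivalent dglas have isomorphic Kuranishi spaces. In particular, if $L$ is formal then $\Kur(L)$ is \emph{quadratic}, that is, isomorphic to the formal germ at the origin of a scheme defined by homogeneous quadrics \cite{GM1,GM2}.

Neither statement can be reversed, since $\Kur(L)$ involves only two cohomology groups. The usual way to recover the lost information is derived deformation theory, which replaces the formal scheme by a functor on differential graded Artin algebras \cite{ManExt,Pridham}. In this paper we show that ordinary Kuranishi spaces already retain the whole homotopy type, provided that $L$ is first stabilized.

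By a \emph{test algebra} we mean a truncated free graded commutative algebra without unit
\[ B=\bigoplus_{k=1}^{n}(W^\vee)^{\odot k}, \]
where $n\geq1$ and $W$ is a finite dimensional graded space. The group $G_B=\prod_a\GL(W^a)$ acts on it. We give $B$ and its graded Lie algebra of derivations the zero differential, and we form the dgla
\[ L_B=\Der(B)\ltimes(L\otimes B). \]
A Maurer-Cartan element of $L_B$ consists of a differential $\partial$ on $B$ and a Maurer-Cartan element of $L\otimes(B,\partial)$. The space $\Kur(L_B)$ is the formal spectrum of a complete noetherian local ring, with no grading and no differential. Its tangent space is the representation $\Der^1(B)\oplus(H(L)\otimes B)^1$ of $G_B$. Our first result is the following.

\begin{theorem}\label{th.formal}
A dgla $L$ with finite dimensional cohomology is formal if and only if $\Kur(L_B)$ is quadratic for every test algebra $B$.
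\end{theorem}

We deduce it from a reconstruction theorem.

\begin{theorem}\label{th.main}
Let $L$ and $L'$ be dglas with finite dimensional cohomology.
\begin{enumerate}
\item An isomorphism of graded spaces $\varphi:H(L)\to H(L')$ is induced by an $L_\infty$ weak equivalence if and only if, for every test algebra $B$, there is an isomorphism $\Kur(L_B)\to\Kur(L'_B)$ with tangent map $\id\oplus(\varphi\otimes\id_B)$.
\item Let $\K$ be algebraically closed. Then $L$ and $L'$ are weakly equivalent if and only if, for every test algebra $B$, there is an isomorphism $\Kur(L_B)\to\Kur(L'_B)$ whose tangent map is $G_B$-equivariant.
\end{enumerate}
\end{theorem}

We do not assume that the isomorphisms for different $B$ are related to each other, nor that they preserve the differential $\partial$. The substance of the proof is to do without these two assumptions. Every $L_\infty$ algebra is weakly equivalent to a dgla, so the theorems apply to all $L_\infty$ algebras with finite dimensional cohomology.

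The minimal model of $L_B$ is an algebra of higher derived brackets in the sense of Voronov \cite{Voronov}. It is of the kind used by Fr\'egier and Zambon \cite{FZ} to deform algebras and morphisms simultaneously, and it is a truncation of one of Bandiera's models of homotopy fiber products \cite{Ba}, see Remark~\ref{rem.derived}. Bandiera's paper is our starting point. It shows that an $L_\infty$ algebra is homotopy abelian when the evaluation map on its coderivations splits; Seol and Wang \cite{SW} recently gave a direct proof and an associative analogue. Manetti \cite{ManFor} obtained criteria for formality in terms of the same complex of coderivations. In those results the hypothesis concerns the homotopy structure. In ours it concerns classical schemes, and Theorem~\ref{th.main} applies to arbitrary homotopy types.

The closest earlier result is due to Bandiera, Manetti and Meazzini \cite{BMM}. They prove that quadraticity implies formality for the dgla of derived endomorphisms of a polystable sheaf on a surface, and of certain other sheaves with reductive automorphism group. Their argument reduces to the case of cohomology in degrees one and two, where the Kuranishi space is known to determine the minimal model. The recent preprint \cite{Matrix} shows that Lie formality of matrix algebras detects associative formality, and relates associative formality for such a sheaf $\mathcal F$ on a surface to quadraticity for the sheaves $\mathcal F^{\oplus n}$. There too information is recovered by stabilizing, through a construction that needs an associative product.

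Our proof has two parts. In the first we make the isomorphisms equivariant, expand them in graphs by the fundamental theorems of invariant theory, and discard the graphs that contain an oriented cycle. These methods go back to Weyl and Procesi \cite{Weyl,Procesi}; for the graphical form see Markl \cite{Markl}. The outcome is a universal formula that turns an $L_\infty$ algebra with a morphism to $L$ into an $L_\infty$ algebra with a morphism to $L'$. In the second part we show that such a formula cannot change the isomorphism class of the source. This rests on a variant of the known rigidity of the Lie operad (see for instance \cite{Willwacher}), in which the coefficients of an operation may depend on the degrees of its arguments.

The results have limits. They assume finite dimensional cohomology, and no finite set of test algebras works for all $L$ (Example~\ref{ex.finite}). We do not know whether the equivariance of the tangent maps can be dropped from Theorem~\ref{th.main}(2).

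Section~\ref{sec.review} gives equations for $\Kur(L_B)$. Sections~\ref{sec.natural} and~\ref{sec.subst} contain the second part of the proof. Section~\ref{sec.proof} contains the first part and concludes. Section~\ref{sec.examples} is devoted to examples.

\subsection{Notations and conventions}
Graded spaces are $\Z$-graded, differentials have degree $+1$, and $\odot$ is the graded symmetric product. As in \cite{Ba} we use $L_\infty[1]$ algebras. Such a structure on $W$ is a coderivation $Q$ of degree one and square zero of $\overline{S}W=\bigoplus_{k\geq1}W^{\odot k}$, with Taylor coefficients $q_k:W^{\odot k}\to W$. A morphism $F$ from $W$ to $V$ has Taylor coefficients $f_k$ and components $F^j_k:W^{\odot k}\to V^{\odot j}$. It is \emph{strict} if $f_k=0$ for $k\geq2$. We identify a dgla $L$ with the $L_\infty[1]$ algebra on $L[1]$ that it defines; these are the $L_\infty[1]$ algebras with $q_k=0$ for $k\geq3$. The set of $(i,j)$-unshuffles is $S(i,j)$, and $\varepsilon(\sigma)$ is the Koszul sign.

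\section{Review of minimal models and Kuranishi spaces}\label{sec.review}

We use the following standard facts \cite{Kontsevich,LV}. Every $L_\infty[1]$ algebra is weakly equivalent to a dgla, and also to a \emph{minimal} algebra $(V,R)$, one with $r_1=0$, which is unique up to isomorphism. A weak equivalence admits a morphism in the opposite direction that induces its inverse in cohomology. A morphism with invertible linear part is an isomorphism. A dgla with minimal model $(V,R)$ is formal if and only if $(V,R)$ is isomorphic to $(V,0,r_2,0,\ldots)$. Its Kuranishi space is the formal subscheme of $V^0$ defined by $\sum_{j\geq2}\frac{1}{j!}r_j(x^{\odot j})=0$.

From now on $(V,R)$ and $(V',R')$ are finite dimensional minimal $L_\infty[1]$ algebras. For a graded space $W$ and $1\leq n\leq\infty$ put
\[ T_n(W,V)=\prod_{k\leq n}\Hom^1(W^{\odot k},W)\times\prod_{k\leq n}\Hom^0(W^{\odot k},V). \]
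For $(q,f)\in T_n(W,V)$, $k\leq n$ and $\mathbf w=w_1\odot\cdots\odot w_k$ define
\begin{align*}
J_k(\mathbf w)&=\sum_{j=1}^k\sum_{\sigma\in S(j,k-j)}\varepsilon(\sigma)\,q_{k-j+1}\bigl(q_j(w_{\sigma(1)}\odot\cdots\odot w_{\sigma(j)})\odot\cdots\odot w_{\sigma(k)}\bigr),\\
M_k(\mathbf w)&=\sum_{j=1}^k\sum_{\sigma\in S(j,k-j)}\varepsilon(\sigma)\,f_{k-j+1}\bigl(q_j(w_{\sigma(1)}\odot\cdots\odot w_{\sigma(j)})\odot\cdots\odot w_{\sigma(k)}\bigr)-\sum_{j=2}^k r_jF^j_k(\mathbf w).
\end{align*}
We write $\sE=(J_k,M_k)_{k\leq n}$, and $\sE'$ for the same expressions formed with $(V',R')$. When $n=\infty$, the equation $\sE(q,f)=0$ says that $Q$ is an $L_\infty[1]$ structure and that $F:(W,Q)\to(V,R)$ is a morphism. Notice that $M_1=f_1q_1$.

When $n$ and $\dim W$ are finite, $\sE$ is a polynomial map with no constant or linear terms. Let $Z_n(W,V)$ be the formal germ of its zero scheme at the origin. Its tangent space is $T_n(W,V)$.

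\begin{lemma}\label{lem.kur}
Let $(V,R)$ be the minimal model of $L$, and let $B$ be the test algebra defined by $W$ and $n$. Then $\Kur(L_B)\cong Z_n(W,V)$, compatibly with the evident identification of the tangent spaces.
\end{lemma}

\begin{proof}
A weak equivalence from $V$ to $L$ extends $B$-multilinearly to a weak equivalence from $V\otimes B$ to $L\otimes B$. By the Leibniz rule its Taylor coefficients commute with the action of $\Der(B)$. So it extends by the identity of $\Der(B)$ to a weak equivalence of the semidirect products, and $\Der(B)[1]\ltimes(V\otimes B)$ is a minimal model of $L_B$. The algebra $B$ is dual to the coalgebra $\bigoplus_{k=1}^nW^{\odot k}$. Under this duality the degree zero part of the minimal model is $T_n(W,V)$, and its Maurer-Cartan equation is $\sE=0$.
\end{proof}

\begin{remark}\label{rem.derived}
The graded Lie algebra $\mathcal M=\Coder(\overline S(W\oplus V))$ is the direct sum of the abelian subalgebra $\mathcal A=\Hom(\overline SW,V)$ and the subalgebra $\mathcal L$ of coderivations that preserve $\overline SW$. The differential $[R,\cdot]$ preserves $\mathcal L$ and vanishes on $\mathcal C=\Coder(\overline SW)$. By \cite[Section 5]{Ba}, higher derived brackets make $\mathcal C[1]\times\mathcal A$ a model of the homotopy fiber product $\mathcal C\times^h_{\mathcal M}\mathcal L$. Up to sign conventions, the minimal model in Lemma~\ref{lem.kur} is its quotient by the operations of arity greater than $n$. Compare \cite{FZ}.
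\end{remark}

\section{Natural coderivations}\label{sec.natural}

A \emph{natural coderivation} of degree $m$ assigns to every dgla $(Y,Q_Y)$ a coderivation of $\overline SY$ of degree $m$, compatibly with strict morphisms. Its coefficients may depend on the degrees of the arguments. For instance, every function $c:\Z\to\K$ gives the natural linear coderivation $y\mapsto c(|y|)y$. The natural coderivations form a dgla $\g$ with differential $[Q_Y,\cdot]$.

\begin{proposition}\label{prop.acyclic}
The dgla $\g$ is acyclic.
\end{proposition}

\begin{proof}
We first work with unshifted dglas $(L,d)$. Let $\sN(j)$ be the complex of natural linear operations $L^{\otimes j}\to L$, with differential given by the commutator with $d$. It contains the space $\Lie(j)$ of multilinear Lie polynomials, acting with the Koszul sign rule. We claim that this $S_j$-equivariant inclusion is a quasi-isomorphism.

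On arguments of degrees $a_1,\ldots,a_j$, a natural operation is given by an element of the free graded Lie algebra on generators $y_i$ of degree $a_i$ and their differentials $dy_i$. This element is linear in each pair $(y_i,dy_i)$ and is otherwise arbitrary. So every operation can be written uniquely as
\[ \sum_{\lambda}\sum_{A\subset\{1,\ldots,j\}}\lambda\circ d_A\circ c_{\lambda,A}. \]
Here $\lambda$ runs over a basis of $\Lie(j)$, the operator $d_i$ is $d$ acting on the $i$-th factor of $L^{\otimes j}$, and $d_A$ is the ordered product of the $d_i$ with $i\in A$. The function $c_{\lambda,A}:\Z^j\to\K$ acts on $L^{a_1}\otimes\cdots\otimes L^{a_j}$ by its value at $(a_1,\ldots,a_j)$.

Let $\tau_i$ translate the $i$-th variable by one. Since $\lambda$ is a chain map and $c\circ d_i=d_i\circ\tau_ic$, the differential sends $\lambda\circ d_A\circ c$ to $\sum_i\lambda\circ d_id_A\circ(c-\tau_ic)$. Thus $\sN(j)$ is the tensor product of $\Lie(j)$ with the Koszul complex of the operators $1-\tau_i$ on the functions $\Z^j\to\K$. The operator $1-\tau_j$ is surjective, and its kernel consists of the functions on $\Z^{j-1}$. By induction on $j$, the cohomology of the Koszul complex consists of the constants. This proves the claim.

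By d\'ecalage, $\g$ is the product over $j\geq1$ of the sign isotypic parts of the complexes $\sN(j)$, suitably shifted. The filtration by arity is complete, and the differential on its graded pieces is the one just considered. The free graded Lie algebra on one odd generator $x$ has basis $x,[x,x]$. Hence the sign representation occurs once in $\Lie(1)$, once in $\Lie(2)$, and not at all in $\Lie(j)$ for $j\geq3$. The corresponding elements of $\g$ are the linear coderivation $N$ induced by the identity, and $q_2$. We have $[Q_Y,N]=q_2$, so they span an acyclic subcomplex. The quotient of $\g$ by this subcomplex has a complete filtration with acyclic graded pieces, so it is acyclic too.
\end{proof}

\section{Substitutions}\label{sec.subst}

Fix homogeneous bases of $V$ and $V'$. For a basis vector $v$ of $V$, let $f^v_k$ be the corresponding scalar component of $f_k$.

\begin{definition}
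A \emph{graph} is a finite directed graph with $k\geq1$ numbered inputs and at most one output, whose edges are coloured by integers. An edge may run directly from an input to the output. Every vertex has at least one incoming edge and is of one of two kinds.
\begin{itemize}
\item A \emph{$q$-vertex} has one outgoing edge, whose colour is one more than the sum of the incoming colours.
\item An \emph{$f$-vertex} has no outgoing edge. It is labelled by a basis vector of $V$ whose degree is the sum of the incoming colours.
\end{itemize}
The \emph{type} of a graph is the list of the colours of its inputs and, if there is one, of its output. A \emph{wheel} is an oriented cycle, and a \emph{forest} is a graph without wheels.
\end{definition}

Each component of a forest is a tree, rooted at an $f$-vertex or at the output. Given any graded space $W$ and any $(q,f)\in T_\infty(W,V)$, a forest defines a multilinear operation on elements of $W$ whose degrees are the input colours. We compose the maps $q_j$ and $f^v_j$ along each tree and multiply the results. The value is a vector if there is an output, and a scalar otherwise. Signs are fixed by choosing once and for all an order of the incoming edges at each vertex.

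An \emph{expression} is a formal linear combination of forests of one type. The components of $\sE$ are expressions, and inserting expressions at the vertices of a forest gives an expression.

We also allow graphs with exactly one \emph{special vertex}, which stands for a component of some $J_j$ (with an outgoing edge) or of some $M_j$ (without one). Inserting that component at the special vertex of a forest gives an expression. A linear combination of such expressions is a \emph{consequence of $\sE$}. It vanishes whenever $\sE(q,f)=0$.

\begin{remark}\label{rem.finite}
There are finitely many forests of a given type, with or without a special vertex. Indeed, each tree contains an input. The number of $q$-vertices in a tree is determined by its input colours, by the output colour or the label of its root, and by the kind of its special vertex, if it has one. There are finitely many labels, because $\dim V<\infty$. Finally, the shape of a tree and its input colours determine all its colours.
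\end{remark}

\begin{definition}
A \emph{substitution} $S$ from $V$ to $V'$ prescribes an expression for each component of each map $q'_k$ and $f'^{\,v'}_k$, in a way which is graded symmetric in the inputs. It defines maps
\[ S:T_\infty(W,V)\to T_\infty(W,V'),\qquad(q,f)\mapsto(q',f'). \]
Let $c(a)$ be the coefficient of $q_1$ in $q'_1$ on an input of degree $a$, and let $c(a,b)$ be the coefficient of $q_2$ in $q'_2$ on inputs of degrees $a,b$. Let $\varphi_S:V\to V'$ be the linear map such that the terms of $f'_1$ with one vertex add up to $\varphi_Sf_1$. We call $S$ \emph{admissible} if all $c(a)$ and $c(a,b)$ are nonzero, $\varphi_S$ is invertible, and every component of $\sE'\circ S$ is a consequence of $\sE$.
\end{definition}

We record three properties of a substitution.
\begin{itemize}
\item[(S1)] A linear map $W_1\to W_2$ of degree zero that intertwines two sets of data $(q,f)$ also intertwines the resulting data $(q',f')$.
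\item[(S2)] A term of $q'_k$ without $f$-vertices is a multiple of a component of $q_k$. Indeed it is a tree of degree one, so it has a single vertex.
\item[(S3)] We have $q'_1=c(a)q_1$ on $W^a$. If $\sE(q,f)=0$ then $f'_1=\varphi_Sf_1$, because all other terms contain $f_1q_1$.
\end{itemize}

\begin{proposition}\label{prop.rigid}
If there is an admissible substitution $S$ from $V$ to $V'$, then $(V,R)$ and $(V',R')$ are isomorphic. If moreover all $c(a)$ and $c(a,b)$ equal $1$, there is an isomorphism with linear part $\varphi_S$.
\end{proposition}

\begin{proof}
We first reduce to the second case. For a function $u:\Z\to\K^\times$, transport $(q',f')$ along the automorphism of $W$ which is multiplication by $u(a)$ on $W^a$. This gives another admissible substitution, and we can choose $u$ so that all $c(a)$ become $1$. Now apply the substitution to a free dgla on two generators of degrees $a$ and $b$, with $f=0$. The equation $J_2(q')=0$ gives $c(a,b)=c(a+1,b)=c(a,b+1)$. So $c(a,b)$ is constant, and a further constant $u$ makes it $1$.

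Choose a dgla $(W,Q)$ and a weak equivalence $F:(W,Q)\to(V,R)$. Applying $S$, we obtain an $L_\infty[1]$ structure $Q'$ on $W$ and a morphism $F':(W,Q')\to(V',R')$, with $q'_1=q_1$ and $f'_1=\varphi_Sf_1$. It suffices to construct a morphism
\begin{equation}\label{eq.theta}
\Theta:(W,Q')\to(W,Q)\qquad\text{with linear part }\id_W.
\end{equation}
Indeed, if $P:(V,R)\to(W,Q)$ satisfies $f_1p_1=\id_V$, then $F'\Theta^{-1}P$ has linear part $\varphi_S$.

Let $(Y,Q_Y)$ be an arbitrary dgla. Apply $S$ to the product $W\times Y$, mapped to $V$ by the projection to $W$ followed by $F$. Call the resulting structure $\widetilde Q_Y$. We compute its Taylor coefficients on $W^{\odot i}\otimes Y^{\odot j}$. A tree rooted at an $f$-vertex vanishes if one of its inputs is in $Y$. The tree rooted at the output vanishes if it has inputs in both $W$ and $Y$. Therefore:
\begin{itemize}
\item for $j=0$ we get the coefficients of $Q'$;
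\item for $i=0$ we get those of $Q_Y$, by (S2);
\item for $i,j\geq1$ the inputs from $W$ only contribute scalar factors, which multiply natural operations on the inputs from $Y$.
\end{itemize}
Consider the convolution dgla
\[ \h=\Hom\bigl((\overline SW,Q'),\g\bigr)=\prod_{i\geq1}\Hom(W^{\odot i},\g). \]
To $\beta\in\h$ we associate the coderivation $\beta_Y$ of $\overline S(W\times Y)$ with Taylor coefficients $\mathbf w\otimes\mathbf y\mapsto\beta(\mathbf w)_j(\mathbf y)$, for $\mathbf y\in Y^{\odot j}$. As in the classification of $L_\infty[1]$ extensions (see \cite[Section 4]{Ba}), the map $\beta\mapsto\beta_Y$ is a morphism of dglas, where the target has differential $[Q'+Q_Y,\cdot]$. The computation above says that
\[ \widetilde Q_Y=Q'+Q_Y+\alpha_Y \]
for an element $\alpha\in\h^1$ independent of $Y$. Since $\widetilde Q_Y$ has square zero for all $Y$, the element $\alpha$ satisfies the Maurer-Cartan equation.

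The filtration of $\h$ by $i$ is complete. Its graded pieces are the complexes $\Hom(W^{\odot i},\g)$, which are acyclic by Proposition~\ref{prop.acyclic}. If the components of $\alpha$ vanish below the index $i$, then $\alpha_i$ is a cocycle in the $i$-th piece. So it is the differential of some $\beta_i$ of degree zero, and the gauge transformation $e^{\beta_i}$ removes it. We do this for $i=1,2,\ldots$ in turn. The coderivation $(\beta_i)_Y$ has Taylor coefficients only in arities at least $i+1$. Hence the product of the exponentials converges to an isomorphism
\[ \Psi_Y:(W\times Y,\widetilde Q_Y)\to(W,Q')\times(Y,Q_Y) \]
whose linear part is the identity.

Finally take $(Y,Q_Y)=(W,Q)$. The diagonal $W\to W\times W$ intertwines the data to which we applied $S$. By (S1) it is a strict morphism $(W,Q')\to(W\times W,\widetilde Q_W)$. Composing it with $\Psi_W$ and with the second projection gives \eqref{eq.theta}.
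\end{proof}

\section{From Kuranishi spaces to substitutions}\label{sec.proof}

Let $n\geq3$ be such that $I=\{-n,\ldots,n\}$ contains all the degrees occurring in $V$ and $V'$, and put $s=2n(1+|I|)$. Let $W$ be the graded space with $\dim W^a=s$ for $a\in I$ and $W^a=0$ otherwise. We write
\[ G=\prod_{a\in I}\GL(W^a),\qquad T=T_n(W,V),\qquad T'=T_n(W,V'). \]
Call a graph \emph{small} if its colours lie in $I$, it has at most $n$ inputs, and each vertex has at most $n$ incoming edges. By contraction of tensors a small graph defines a $G$-equivariant polynomial map on $T$, with values in the multilinear operations of its type. Wheels are evaluated by traces. The degree of this map is the number of vertices.

\begin{lemma}\label{lem.invariants}
Fix a type with at most $n$ inputs and with colours in $I$. The small graphs of this type span the $G$-equivariant polynomial maps from $T$ to the operations of this type, and all these maps have degree less than $s$. The small forests are linearly independent modulo the span of the small graphs with a wheel.
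\end{lemma}

\begin{proof}
We use the two fundamental theorems of invariant theory \cite{Weyl,Markl}. The $\GL(E)$-invariants in $E^{\otimes p}\otimes(E^\vee)^{\otimes p'}$ vanish unless $p=p'$. For $p=p'$ they are spanned by the $p!$ complete contractions, which are linearly independent if $\dim E\geq p$.

Polarize an equivariant polynomial map and apply this to each factor of $G$. A complete contraction is a small graph together with an ordering of its vertices and of the incoming edges at each vertex. This proves that the small graphs span.

Next we bound their size. Every edge starts at an input or at a $q$-vertex, and ends at a vertex or at the output. If $j(x)$ is the number of edges entering the vertex $x$, it follows that
\[ \sum_{q\text{-vertices}}(j(x)-1)+\sum_{f\text{-vertices}}j(x)\leq n. \]
So all but at most $n$ vertices are $q$-vertices with one incoming edge. Such a vertex raises the colour by one. These vertices therefore form open chains of length less than $|I|$. Each chain starts at an input or at one of the other vertices, so there are at most $2n$ chains. A small graph thus has fewer than $s$ vertices and at most $s$ edges.

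In particular the complete contractions that occur are linearly independent. Passing back to polynomial maps on $T$ means averaging, with signs, over the orderings, and this does not mix different graphs. A forest with numbered inputs has no nontrivial automorphism, so its average is nonzero. The last assertion follows.
\end{proof}

Let $\fa\subset\K[T]$ and $\fa'\subset\K[T']$ be the ideals generated by the components of $\sE$ and $\sE'$, and let $\m\subset\K[T]$ be the ideal of the origin. These ideals are $G$-stable.

\begin{lemma}\label{lem.average}
Suppose that there is an isomorphism $Z_n(W,V)\to Z_n(W,V')$ whose tangent map $\lambda:T\to T'$ is $G$-equivariant. Then there is an equivariant polynomial map $\Phi:T\to T'$, vanishing at the origin and with linear part $\lambda$, such that
\begin{equation}\label{eq.ideal}
\sE'(\Phi(x))=\Lambda(x,\sE(x))
\end{equation}
for an equivariant polynomial map $\Lambda$ which is linear in its second argument.
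\end{lemma}

\begin{proof}
Identify $T'$ with $T$ by $\lambda$. Let $U$ be the unipotent algebraic group of automorphisms of $\K[T]/\m^s$ that are the identity on $\m/\m^2$. The group $G$ acts on $U$ by conjugation. The given isomorphism lifts to an element $p\in U(\K)$ that carries the image of $\fa'$ onto the image of $\fa$.

Let $U'\subset U$ be the stabilizer of the image of $\fa'$. Then $g\mapsto p^{-1}gpg^{-1}$ is an algebraic cocycle on $G$ with values in $U'$. The successive quotients of the lower central series of $U'$ are rational representations of the linearly reductive group $G$, so their first cohomology vanishes. By induction along the series the cocycle is a coboundary (this is the argument for the conjugacy of Levi subgroups \cite{Mostow}). After multiplying $p$ on the right by an element of $U'(\K)$, we may thus assume that $p$ commutes with $G$.

The values of $p$ on linear functions define an equivariant polynomial map $\Phi$, and the components of $\sE'\circ\Phi$ lie in $\fa+\m^s$. So $\sE'(\Phi(x))=\Lambda(x,\sE(x))+\rho(x)$, where $\Lambda$ is linear in its second argument and $\rho$ has components in $\m^s$. Applying the Reynolds operator, we may assume that $\Lambda$ and $\rho$ are equivariant. Then $\rho=0$ by the degree bound in Lemma~\ref{lem.invariants}.
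\end{proof}

By Lemma~\ref{lem.invariants} we can write $\Phi=\Phi^0+\Phi^1$ uniquely, where $\Phi^0$ is a combination of forests and $\Phi^1$ a combination of graphs with a wheel. By uniqueness, $\Phi^0$ is graded symmetric in the inputs. So $\Phi^0$ is a substitution truncated to small forests. We define its coefficients $c(a)$, $c(a,b)$ and the map $\varphi_{\Phi^0}$ as before.

\begin{proposition}\label{prop.truncated}
In the situation of Lemma~\ref{lem.average} the following hold.
\begin{enumerate}
\item Modulo forests with a colour outside $I$, every component of $\sE'\circ\Phi^0$ is a consequence of $\sE$.
\item We have $c(a)\neq0$ if $a,a+1\in I$, and $c(a,b)\neq0$ if $a,b,a+b+1\in I$. The map $\varphi_{\Phi^0}$ is invertible.
\item If $\lambda(q,f)=(q,\varphi f)$, then these coefficients equal $1$ and $\varphi_{\Phi^0}=\varphi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We compare the forest parts of the two sides of \eqref{eq.ideal}. The components of $\sE'$ are combinations of forests. If graphs are inserted at the vertices of a forest, the result has a wheel exactly when one of the inserted graphs has one. So the forest part of the left side is $\sE'\circ\Phi^0$.

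By the first fundamental theorem, $\Lambda$ is a combination of graphs with one special vertex. Inserting $J_j$ replaces that vertex by trees with two $q$-vertices. Inserting $M_j$ replaces a vertex without outgoing edge by forests without output. Neither operation creates or destroys a wheel. So the forest part of the right side is a consequence of $\sE$. By Lemma~\ref{lem.invariants} the two forest parts have the same coefficients.

(2) The scalars in $G$ act on $q_k$ and on $f_{k-1}$ by the same character, and these characters are different for different $k$. Hence $\lambda$ restricts to an isomorphism on the coordinates $q_1$, and to an isomorphism on the coordinates $(q_2,f_1)$. The first gives $c(a)\neq0$. The second gives $\dim V=\dim V'$. Listing the graphs with one vertex, we see that the second has the form
\[ q_2\mapsto c\cdot q_2+\nu(f_1)+(\text{terms in traces of }q_2),\qquad f_1\mapsto\varphi_{\Phi^0}f_1+(\text{terms in traces of }q_2). \]
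Here $\nu(f_1)$ is the graded symmetrization of an operation $w\otimes y\mapsto\nu_{|y|}(f_1w)\,y$, where $|w|=-1$ and the $\nu_b$, for $b\in I$, are linear forms on $V^{-1}$. Take $f_1=0$ and a nonzero $q_2$ supported on $W^a\odot W^b$ with vanishing traces. This shows that $c(a,b)\neq0$.

It remains to prove $\nu=0$, for then $\varphi_{\Phi^0}$ is injective. Let $\xi\in V^{-1}$, and let $Y$ be a dgla concentrated in the degrees of $I$. Consider the product of $Y$ with the abelian algebra $\K w$, where $|w|=-1$. Since $w\odot w=0$, the map $w\mapsto\xi$, $Y\to0$ is a strict morphism to $V$. By (1), the result $q'$ of applying $\Phi^0$ satisfies $J_2=J_3=0$.

On $Y$ the only nonzero operations $q'$ are the rescaled $q_1$ and $q_2$. For degree reasons, the only other operation that can be nonzero is $q'_2(w\odot y)=\nu_{|y|}(\xi)y$. The equations $J_2=J_3=0$ therefore say that $y\mapsto\nu_{|y|}(\xi)y$ is a derivation of the rescaled operations on $Y$. Taking for $Y$ the two dimensional acyclic complexes, we find that $\nu_b(\xi)$ does not depend on $b$. Taking for $Y$ a nonabelian Lie algebra, which sits in degree $-1$, we find $2\nu_{-1}(\xi)=\nu_{-1}(\xi)$. So $\nu=0$.

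(3) In this case $\lambda$ is already a combination of forests, with the stated coefficients.
\end{proof}

The last ingredient is a descent argument familiar from rational homotopy theory \cite{Sullivan}.

\begin{lemma}\label{lem.descent}
Suppose that $V$ and $V'$ become isomorphic over a field extension of $\K$. If $\K$ is algebraically closed, they are isomorphic over $\K$. For arbitrary $\K$, if the linear part $\varphi$ of the isomorphism is defined over $\K$, then there is an isomorphism over $\K$ with linear part $\varphi$.
\end{lemma}

\begin{proof}
Let $P_m$ be the scheme of isomorphisms between the dg coalgebras $\bigoplus_{k=1}^mV^{\odot k}$ and $\bigoplus_{k=1}^mV'^{\odot k}$. In the second case we require the linear part to be $\varphi$. This scheme is nonempty, so it is a torsor under a linear algebraic group $A_m$, which is unipotent in the second case. In both cases it has a $\K$-point \cite[III.2.1]{Serre}.

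For $l\geq m$, the image of $A_l(\K)$ in $A_m(\K)$ is the group of $\K$-points of a closed subgroup. In the unipotent case one sees this with the exponential map. These subgroups decrease with $l$, so they stabilize, and so do the images of $P_l(\K)$ in $P_m(\K)$. By the Mittag-Leffler condition, $\varprojlim P_m(\K)$ is nonempty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}]
By Lemma~\ref{lem.kur} we may work with the minimal models and the germs $Z_n$. Composition with an isomorphism $V\to V'$ with linear part $\varphi$ gives isomorphisms $Z_n(W,V)\to Z_n(W,V')$, with the equivariant tangent map $(q,f)\mapsto(q,\varphi f)$. This proves that the conditions are necessary.

For the converse, assume the condition in (1) or in (2). By Proposition~\ref{prop.truncated}, $V$ and $V'$ are isomorphic as graded spaces. Introduce a variable for each coefficient of a substitution $S$ from $V$ to $V'$, and further variables for the inverses of $c(a)$, $c(a,b)$ and $\det\varphi_S$. By Remark~\ref{rem.finite}, graded symmetry and admissibility amount to a system of polynomial equations over $\K$ in these variables. In case (1) add the equations $c(a)=c(a,b)=1$ and $\varphi_S=\varphi$.

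A finite subsystem involves only finitely many forests, and these are all small when $n$ is large. By Proposition~\ref{prop.truncated}, every finite subsystem has a solution. So the equations generate a proper ideal, and the whole system has a solution in a field extension $\K'$ of $\K$. Proposition~\ref{prop.rigid}, applied over $\K'$, gives an isomorphism $V\otimes\K'\to V'\otimes\K'$, with linear part $\varphi$ in case (1). We conclude by Lemma~\ref{lem.descent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.formal}]
Let $(V,R)$ be the minimal model of $L$, and let $V_2=(V,0,r_2,0,\ldots)$. The equations of $Z_n(W,V_2)$ are the quadratic parts of the equations of $Z_n(W,V)$. If $L$ is formal then $V\cong V_2$, so every $Z_n(W,V)$ is quadratic.

Conversely, suppose that $Z_n(W,V)$ is quadratic. Then it is isomorphic to the formal germ of its tangent cone, by an isomorphism whose tangent map is the identity. Moreover the ideal of the tangent cone is generated in degree two. The equations $\sE$ have no linear terms, so the degree two part of this ideal is spanned by their quadratic parts. The germ of the tangent cone is therefore $Z_n(W,V_2)$. If this holds for all $W$ and $n$, Theorem~\ref{th.main}(1) with $\varphi=\id$ gives $V\cong V_2$.
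\end{proof}

\section{Examples and applications}\label{sec.examples}

In the first two examples we describe an $L_\infty[1]$ structure by the dual derivation of the algebra of formal functions on $V$.

\begin{example}
It is essential that the differential of the test algebra varies. Take coordinates $h,x,y$ of degree one and $t$ of degree zero, and put
\[ R=hx\,\frac{\partial}{\partial x}+(1+t)\,hy\,\frac{\partial}{\partial y}. \]
This has square zero, because $h^2=0$. Let $B$ be any finite dimensional nilpotent graded commutative algebra with zero differential. The Maurer-Cartan equations in $V\otimes B$ are $hx=0$ and $(1+t)hy=0$. They generate the same ideal as $hx=0$ and $hy=0$. So the Kuranishi spaces of all the algebras $V\otimes B$ are quadratic.

Nevertheless $V$ is not formal. Its functions form the Chevalley-Eilenberg algebra of a Lie algebra of rank three over $\K[[t]]$, and the same is true for $V_2$. An isomorphism $V\cong V_2$ would give a semilinear isomorphism of these Lie algebras. For $V_2$ every element acts on the derived algebra by a scalar. For $V$ the element dual to $h$ acts on it with eigenvalues in the ratio $1:(1+t)$. So there is no such isomorphism, and by Theorem~\ref{th.formal} some $Z_n(W,V)$ is not quadratic.
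\end{example}

\begin{example}\label{ex.finite}
Let $m\geq3$. Take coordinates $x_1,\ldots,x_m$ of degree one and $y$ of degree $m-1$, and put $R=x_1\cdots x_m\,\partial/\partial y$. Then $r_2=0$ and $r_m\neq0$, so $V$ is not formal. If $n<m$, or if the odd part of $W$ has dimension less than $m$, every product of $m$ odd elements of $B$ vanishes. In these cases $R$ does not contribute to $\sE$, and $Z_n(W,V)$ is quadratic. So in Theorem~\ref{th.formal} neither $n$ nor $\dim W$ can be bounded independently of $L$.
\end{example}

\begin{example}
Let $X$ be a connected compact complex manifold, and let $L=A^{0,*}(X,T_X)$ be its Kodaira-Spencer algebra. For a test algebra $B$, consider the graded thickening $X_B=X\times\Spec(\C\oplus B)$. Its vector fields that vanish along $X$ form the sheaf $(\Oh_X\otimes\Der(B))\oplus(T_X\otimes B)$. The Dolbeault dgla of this sheaf contains $L_B$, and the inclusion is a quasi-isomorphism when $H^i(X,\Oh_X)=0$ for $i>0$. For such manifolds, Theorem~\ref{th.formal} says that the Kodaira-Spencer algebra is formal if and only if the Kuranishi spaces of these Dolbeault dglas are quadratic for all $B$. By Theorem~\ref{th.main}(2), the same Kuranishi spaces, with the actions of the groups $G_B$ on their tangent spaces, determine the whole derived deformation problem of $X$.
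\end{example}

\end{document}
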